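\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lift}[1]{\langle #1\rangle}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Pref}{Pref}
\DeclareMathOperator{\Suff}{Suff}
\DeclareMathOperator{\Fact}{Fact}
\title{Integer combinations of birecurrent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dolce, Perrin, Restivo, Reutenauer and Rindone proved that a recognizable set
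of words is completely reducible exactly when it is a linear combination of
birecurrent sets with rational coefficients. We determine, on alphabets with at
least two letters, which sets are obtained when $\Q$ is replaced by an arbitrary
ring. The main result is an effective necessary and sufficient condition for
integer coefficients. Every recurrent completely reducible set satisfies it,
which disproves a conjecture of these authors. In general, however, every
denominator can be forced. In positive characteristic, all recognizable sets are
linear combinations of birecurrent sets.
\end{abstract}

\tableofcontents

\section{Introduction}

A recognizable set of words is birecurrent when its minimal automaton and the
minimal automaton of its reversal are both strongly connected. It is completely
reducible when the minimal linear representation of its characteristic series
over $\Q$ is a direct sum of irreducible representations.

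Three results connect these notions. Reutenauer~\cite{Reutenauer} proved complete
reducibility for the submonoids generated by recognizable bifix codes, and
Perrin~\cite{Perrin} extended this to all birecurrent sets. Dolce, Perrin,
Restivo, Reutenauer and Rindone~\cite{DPRRR} then showed that the completely
reducible sets are exactly the sets which are $\Q$-linear combinations of
birecurrent sets. Their argument does not tell which denominators are needed.
At the end of~\cite[Section 4.3]{DPRRR}, they write a certain recurrent set as a
combination with coefficients $\pm1/2$, and they conjecture that it has no
expression with integer coefficients. We know of no later work on the
coefficients. The paper~\cite{Ryzhikov} deals with another question, the
complexity of testing birecurrence.

Our main result refines the theorem of~\cite{DPRRR} by characterizing the
$\Z$-linear combinations of birecurrent sets (Theorem~\ref{thMain}). We introduce
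families of birecurrent sets called blocks. In a rational combination, the sum of
the coefficients over a block depends only on the series represented, and an
integer combination exists if and only if all these sums are integers. Thus the
least possible denominator $d(L)$ of a completely reducible set $L$ can be
computed. We also prove the following statements, in which the alphabet has at
least two letters.
\begin{enumerate}
\item One has $d(L)=1$ for every recurrent completely reducible set $L$
(Corollary~\ref{corRecurrent}). The conjecture of~\cite{DPRRR} is therefore false.
\item Every positive integer is a value of $d(L)$ (Example~\ref{exDenominator}).
Hence no proper subring can replace $\Q$ in the theorem of~\cite{DPRRR}.
\item Over a ring of characteristic zero, a set $L$ is a combination of
birecurrent sets if and only if it is completely reducible and $d(L)$ is
invertible modulo torsion. Over a ring of positive characteristic, every
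recognizable set is such a combination (Theorem~\ref{thRing}).
\item Every recognizable set is the symmetric difference of at most three
birecurrent sets, and this number is optimal (Corollary~\ref{corThree}).
\end{enumerate}

Section~\ref{secPrelim} fixes the notation and sorts the birecurrent sets
according to their sets of factors. It relies on classical facts about
synchronizing words of sofic shifts and ideals of finite monoids
(see~\cite{BPR,CostaSteinberg,LindMarcus}), which we prove in the form needed.

In Section~\ref{secWeights}, we define the blocks, state the main theorem and
prove that its condition is necessary. The blocks come from the connected
components of a variant of the extension graphs of~\cite{TreeSets}.

In Section~\ref{secMod}, we construct birecurrent sets by counting factorizations
modulo an integer. This operation is the familiar product with counter
(see~\cite{Weil}). It settles the case of positive characteristic.

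In Section~\ref{secInteger}, we prove that the condition is sufficient. The first
step rounds partial sums after a common shift, as is done in systematic
sampling~\cite{Madow}, the shift being computed here by a finite automaton.

In Section~\ref{secDenominators}, we treat arbitrary rings and give examples of
sets which require denominators.

\section{Preliminaries}\label{secPrelim}

This section contains the notation, the two results that we borrow
from~\cite{Perrin} and~\cite{DPRRR}, and some elementary facts about factors.

\subsection{Words and series}

The alphabet $A$ is finite and $\eps$ is the empty word. For $S\subset A^*$, we
write $\Pref(S)$, $\Suff(S)$ and $\Fact(S)$ for the sets of prefixes, suffixes and
factors of the words of $S$. Their elements are called the prefixes, suffixes and
factors of $S$. The set $S$ is \emph{dense} if $\Fact(S)=A^*$.

A \emph{series} with coefficients in an abelian group $G$ is a map $f:A^*\to G$.
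Its \emph{support} is the set of words $w$ with $f(w)\ne0$. Sets and words are
identified with their characteristic series. For $c\in G$, the series $cS$ is
equal to $c$ on $S$ and to $0$ elsewhere. The series $f|_D$ is equal to $f$ on $D$
and to $0$ elsewhere. The \emph{residuals} of $f$ are defined by
$(u^{-1}fv^{-1})(w)=f(uwv)$. A word $x$ \emph{fixes $f$ on the left} if
$x^{-1}f=f$, and \emph{on the right} if $fx^{-1}=f$. A set of words fixes $f$ on
one side if all its elements do.

Unless otherwise stated, a morphism is a morphism from $A^*$ into a finite
monoid. A morphism $\varphi$ \emph{recognizes} $f$ if $f(w)$ depends only on
$\varphi(w)$. In this case $u^{-1}fv^{-1}$ depends only on $\varphi(u)$ and
$\varphi(v)$. We call a series \emph{recognizable} if some morphism recognizes it
or, equivalently, if it has finitely many left residuals.

For $P,Q\subset A^*$, the products $Pf$ and $fQ$ are the usual products of series.
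For instance $(fQ)(w)=\sum_{w=sq,\ q\in Q}f(s)$. One has
\begin{equation}\label{eqLeibniz}
x^{-1}(fQ)=(x^{-1}f)Q+\sum_{x=su,\ u\ne\eps}f(s)\,u^{-1}Q .
\end{equation}
Consequently, if $G$ is finite and $f,Q$ are recognizable, then $fQ$ is
recognizable. The same holds for $Pf$.

\subsection{Birecurrent and completely reducible sets}

A nonempty recognizable set $S$ is \emph{recurrent} if its minimal automaton,
whose states are the nonempty sets $u^{-1}S$, is strongly connected. This means
that every prefix of $S$ is a prefix of a word fixing $S$ on the left. It is
\emph{birecurrent} if its reversal is recurrent too.

Let $S$ be birecurrent. A nonempty residual $u^{-1}Sv^{-1}$ is obtained by changing
the initial and terminal states in the minimal automaton of $S$, and likewise for
its reversal. Hence it is birecurrent, it has the same factors as $S$, and
\begin{equation}\label{eqResidual}
\Pref(u^{-1}Sv^{-1})=u^{-1}\Pref(S),\qquad \Suff(u^{-1}Sv^{-1})=\Suff(S)v^{-1}.
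\end{equation}

The series with rational coefficients form a right module over the free algebra
$\Q\langle A\rangle$ for the action $f\cdot u=u^{-1}f$. Let $V_f$ be the submodule
generated by $f$. A recognizable set $L$ is \emph{completely reducible} if $V_L$ is
a direct sum of irreducible modules. This notion always refers to the field $\Q$.

\begin{theorem}[{\cite[Theorem 5.2]{Perrin}, \cite[Section 4.3]{DPRRR}}]\label{thKnown}
Birecurrent sets are completely reducible. More generally, a recognizable set is
completely reducible exactly when it lies in the $\Q$-span of the birecurrent
sets.
\end{theorem}

\subsection{Types}

A \emph{type} is a nonempty recognizable set $F$ which contains its factors and is
\emph{transitive}: for all $u,v\in F$ there is a word $w$ such that $uwv\in F$.
Apart from $\{\eps\}$, the types are the languages of the irreducible sofic
shifts. If $S$ is recurrent, then $\Fact(S)$ is a type, called the type of $S$.

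Let $F$ be a type. A word $x\in F$ is \emph{synchronizing} if $ux,xv\in F$ implies
$uxv\in F$. A word of $F$ with a synchronizing factor is synchronizing.

An \emph{anchor} of $F$ is a set $U$ of words, closed under positive powers, such
that $\Fact(U)=F$. For example, the words fixing on the left a recurrent set of
type $F$ form an anchor.

Let $\varphi:A^*\to M$ be a morphism recognizing $F$. A word $x\in F$ is a
\emph{$\varphi$-pivot} if $\varphi(x)$ is idempotent and if, whenever $xwx\in F$,
some positive power of $\varphi(xwx)$ is equal to $\varphi(x)$. This property
depends only on $\varphi(x)$.

\begin{proposition}\label{propPivot}
Let $\varphi$ be a morphism recognizing the type $F$.
\begin{enumerate}
\item[\rm(i)] Every anchor contains a $\varphi$-pivot.
\item[\rm(ii)] A $\varphi$-pivot $x$ is synchronizing. For every $k\ge1$, the words of
$x^2A^*x^2$ with image $\varphi(x)$ and length divisible by $k$ form an anchor.
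\item[\rm(iii)] If a nonempty set $S\subset F$ is recognized by $\varphi$ and fixed on
the left by a $\varphi$-pivot $x$, then $S$ is recurrent of type $F$ and
$\Pref(S)=x^{-1}F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By transitivity, some word of $F$ has among its factors a representative of
each element of $\varphi(F)$. So does some word $x$ of the anchor. Replacing $x$ by
a power, we may assume that $e=\varphi(x)$ is idempotent. If $xwx\in F$ and
$r=\varphi(xwx)$, then $e=prq$ for some $p,q\in M$, whence $e=(epe)r(eqe)$. Thus $r$
is invertible in the finite monoid $eMe$, and some positive power of $r$ is $e$.

(ii) Set $e=\varphi(x)$. If $ux,xv\in F$, choose $s,t$ with $xsux,xvtx\in F$. The
images of these words are invertible in $eMe$, and so is their product
$\varphi(xsuxvtx)$. A power of $xsuxvtx$ therefore has image $e$ and belongs to $F$,
so that $uxv\in F$. Next, every $z\in F$ is a factor of a word $x^2sztx^2\in F$. A
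suitable power of this word has image $e$ and length divisible by $k$.

(iii) Since $xS\subset S\subset F$, we have $\Pref(S)\subset x^{-1}F$. Let $xu\in F$
and choose $v$ with $xuvx\in F$. Some power of $xuvx$ has image $\varphi(x)$ and
thus fixes $S$ on the left. Hence $S$ is a left residual of $(xu)^{-1}S=u^{-1}S$.
This shows that $u\in\Pref(S)$ and that $S$ is recurrent. Finally
$\Fact(x^{-1}F)=F$ by transitivity.
\end{proof}

A series is \emph{stable} (of type $F$) if it is recognizable, has its support in
$F$, is fixed on the left by an anchor, and is fixed on the right by an anchor. By
(i), (iii) and symmetry, the set of words on which a stable series takes a given
nonzero value is empty or birecurrent of type $F$.

We denote by $B_F$ the $\Z$-span and by $C_F$ the $\Q$-span of the birecurrent sets
of type $F$. Both are closed under residuals. A stable series belongs to $B_F$ if
its coefficients are integers, and to $C_F$ if they are rational.

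The sets $x^{-1}Fy^{-1}$ with $x,y$ synchronizing are called the \emph{full sets}
of type $F$. There are finitely many of them.

\begin{proposition}\label{propHull}
Let $x,y$ be synchronizing words of the type $F$. The set $D=x^{-1}Fy^{-1}$ is
birecurrent of type $F$, with $\Pref(D)=x^{-1}F$ and $\Suff(D)=Fy^{-1}$. If a
birecurrent set $S$ of type $F$ is fixed by $x$ on the left and by $y$ on the right,
then $S\subset D$, and $S$ has the same prefixes and suffixes as $D$.
\end{proposition}

\begin{proof}
Transitivity gives $\Pref(D)=x^{-1}F$ and $\Fact(D)=F$. If $xu\in F$, choose $v$ with
$xuvx\in F$. Then $(xuvx)^{-1}F=x^{-1}F$, so that $uvx$ fixes $D$ on the left. Thus
$D$ is recurrent.

The inclusion $S\subset D$ follows from $xSy\subset S$. Let $x_0$ be a pivot, for a
morphism recognizing $F$ and $S$, which fixes $S$ on the left. Then
$\Pref(S)=x^{-1}\Pref(S)=(x_0x)^{-1}F=x^{-1}F$. The other assertions are symmetric.
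\end{proof}

Every birecurrent set $S$ is thus contained in a unique full set with the same
prefixes and suffixes. We call it the \emph{hull} of $S$.

\begin{proposition}\label{propDirect}
The sum of the spaces $C_F$ is direct. The support of a nonzero series of $C_F$ has
$F$ as its set of factors. A recurrent completely reducible set of type $F$
belongs to $C_F$.
\end{proposition}

\begin{proof}
For a module $W$, let $Z(W)$ be the set of words which act on $W$ by a nonzero map.
Thus $Z(V_f)$ is the set of factors of the support of $f$. Let $S$ be recurrent of
type $F$ and let $W$ be a nonzero quotient of $V_S$. The image of $S$ in $W$ is
nonzero and is fixed by an anchor of $F$. Hence $Z(W)=F$. If $S$ is completely
reducible, then $V_S$ is therefore a sum of irreducible modules $W$ with $Z(W)=F$.

By Theorem~\ref{thKnown}, this applies to all birecurrent sets. Their $\Q$-span $C$
is thus a semisimple module, and $C_F$ is the sum of its isotypic components
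corresponding to the irreducible modules $W$ with $Z(W)=F$. This gives the first
assertion. The second holds because, for a nonzero $f\in C_F$, the module $V_f$
contains one of these $W$. The third holds because a completely reducible set
belongs to $C$, again by Theorem~\ref{thKnown}.
\end{proof}

\section{Weights}\label{secWeights}

We now attach rational numbers to a combination of birecurrent sets, and we show
that they are obstructions to integer coefficients.

\subsection{A characterization of integer combinations}

Let $w$ be a word. Two birecurrent sets containing $w$ are \emph{neighbours at $w$}
if they have the same prefixes or the same suffixes. The \emph{classes at $w$} are
the classes of the equivalence generated by this relation on the birecurrent sets
containing $w$.

All members of a class have the same type. A chain of neighbours may be replaced
by the chain of their hulls. Thus the classes at $w$ of type $F$ correspond to the
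connected components of a finite bipartite graph, which has an edge from
$\Pref(D)$ to $\Suff(D)$ for each full set $D$ of type $F$ containing $w$.

A class $\cC$ at a nonempty word $u$ is \emph{rigid} if each of its members has $u$
as its only prefix of length $|u|$ and as its only suffix of length $|u|$. Its
\emph{inverse} is then the family of birecurrent sets
\[
\cC^-=\{u^{-1}Su^{-1}\mid S\in\cC\}.
\]
It plays the role of a class at the element $u^{-1}$ of the free group.

A \emph{block} is a class at some word or the inverse of a rigid class. The
\emph{weight} of a block $\mathcal B$ in a finite linear combination
$\sum_S\alpha_SS$ of birecurrent sets is $\sum_{S\in\mathcal B}\alpha_S$.

\begin{theorem}\label{thMain}
Let $f$ be a $\Q$-linear combination of birecurrent sets. The weights of the blocks
depend only on the series $f$. This series is a $\Z$-linear combination of
birecurrent sets if and only if all the weights are integers.
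\end{theorem}

Together with Theorem~\ref{thKnown}, this says that a set is a $\Z$-linear
combination of birecurrent sets if and only if it is completely reducible and has
integer weights. The first assertion is Proposition~\ref{propInvariance} below,
and it implies that the condition is necessary. Sufficiency is proved in
Section~\ref{secInteger}.

\begin{example}
Let $\Card(A)\ge2$. The only full set of type $A^*$ is $A^*$. For this type there is
one class at each word $w$, and it is not rigid. Its weight in $f\in C_{A^*}$ is
$f(w)$. Thus a $\Q$-linear combination of dense birecurrent sets is a $\Z$-linear
combination of birecurrent sets as soon as it takes integer values.
\end{example}

\subsection{Rigid classes}\label{secRigid}

Let $\cC$ be a rigid class at $u$. Its type $F$ is infinite since $u\ne\eps$. Set
\begin{align*}
\cP&=\{\Pref(S)\mid S\in\cC\}, & \cP'&=\{u^{-1}P\mid P\in\cP\},\\
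\cQ&=\{\Suff(S)\mid S\in\cC\}, & \cQ'&=\{Qu^{-1}\mid Q\in\cQ\}.
\end{align*}
Let $\cF$ be the family of birecurrent sets $S$ with $\Pref(S)\in\cP$ and
$\Suff(S)\in\cQ$. Define $\cF'$ in the same way from $\cP'$ and $\cQ'$. All these
sets have type $F$, and $\cC=\{S\in\cF\mid u\in S\}$.

\begin{proposition}\label{propRigid}
With this notation, the following properties hold.
\begin{enumerate}
\item[\rm(i)] Let $T$ be a birecurrent set containing $\eps$. Then $\Pref(T)\in\cP'$ if
and only if $\Suff(T)\in\cQ$, and $\Suff(T)\in\cQ'$ if and only if $\Pref(T)\in\cP$.
\item[\rm(ii)] The map $f\mapsto u^{-1}fu^{-1}$ is injective on the $\Q$-span of $\cF$
and sends $\cF$ onto $\cF'$.
\item[\rm(iii)] Let $S$ be a birecurrent set fixed by $x$ on the left and by $y$ on the
right, with $|x|,|y|\ge|u|$. Then $S\in\cC^-$ if and only if $x=su$ and $y=ut$ for
words $s,t$ such that $s^{-1}St^{-1}\in\cC$.
\end{enumerate}
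\end{proposition}

\begin{proof}
(i) Assume that $\Suff(T)\in\cQ$, and let $x$ be any word of length at least $|u|$
fixing $T$ on the left. Then $x\in T$, so that $x$ ends with $u$. If $x=su$, the set
$s^{-1}T$ contains $u$ and has the same suffixes as $T$. Hence
\begin{equation}\label{eqBack}
x=su\quad\text{and}\quad s^{-1}T\in\cC .
\end{equation}
It follows that $\Pref(T)=u^{-1}\Pref(s^{-1}T)\in\cP'$.

Conversely, assume that $\Pref(T)=u^{-1}P$ with $P\in\cP$. Write $P=z^{-1}F$ with $z$
synchronizing, and let $y$ be a synchronizing word fixing $T$ on the right. Since
$y\in T$, we have $zuy\in F$. The full set $z^{-1}Fy^{-1}$ contains $u$ and has $P$ as
its set of prefixes. It is thus in $\cC$, and $\Suff(T)=Fy^{-1}\in\cQ$. The second
equivalence is symmetric.

(ii) In a member of $\cF$, all words of length at least $2|u|$ belong to $uA^*u$. If
$f$ is in the span of $\cF$ and $u^{-1}fu^{-1}=0$, the support of $f$ is therefore
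finite, and $f=0$ by Proposition~\ref{propDirect}. By~\eqref{eqResidual}, the map
sends $\cF$ into $\cF'$.

Let $S\in\cF'$ and let $x,y$ be as in (iii). For $w\in S$, the set $T=Sw^{-1}$ contains
$\eps$, has the same prefixes as $S$, and is fixed by $x$ on the left. By (i)
and~\eqref{eqBack}, we have $x=su$ and $s^{-1}\Pref(S)\in\cP$. Symmetrically, $y=ut$
and $\Suff(S)t^{-1}\in\cQ$. The set $\hat S=s^{-1}St^{-1}$ satisfies
$u^{-1}\hat Su^{-1}=x^{-1}Sy^{-1}=S$. It is thus nonempty, and it is in $\cF$
by~\eqref{eqResidual}.

(iii) The condition is sufficient because $u^{-1}(s^{-1}St^{-1})u^{-1}=S$. Conversely,
let $S=u^{-1}S_0u^{-1}$ with $S_0\in\cC$. Then $S\in\cF'$, and the set $\hat S$ just
constructed is equal to $S_0$ by injectivity.
\end{proof}

\subsection{Invariance of the weights}

\begin{proposition}\label{propInvariance}
If a $\Q$-linear combination $\sum_S\alpha_SS$ of birecurrent sets is the zero
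series, then every block has weight $0$ in it.
\end{proposition}

\begin{proof}
By Proposition~\ref{propDirect}, we may assume that all the sets $S$ have the same
type $F$. Say that a family $\cP$ of sets is \emph{closed at $w$} if, whenever two
birecurrent sets contain $w$ and have the same suffixes, their sets of prefixes
are both in $\cP$ or both outside $\cP$. We claim that, in this case,
\[
f=\sum_{\Pref(S)\in\cP}\alpha_SS\quad\text{satisfies}\quad w^{-1}f=0 .
\]
Suppose that $f(wt)\ne0$ for a synchronizing word $t$. As the whole combination is
zero, it involves two sets $S,S'$ containing $wt$ with $\Pref(S)\in\cP$ and
$\Pref(S')\notin\cP$. The sets $St^{-1}$ and $S't^{-1}$ contain $w$ and have the same
prefixes as $S$ and $S'$ respectively. Writing $\Suff(S)=Fy^{-1}$, we get
$\Suff(St^{-1})=F(ty)^{-1}=Ft^{-1}$, and likewise $\Suff(S't^{-1})=Ft^{-1}$. This
contradicts the hypothesis on $\cP$. Hence the support of $w^{-1}f\in C_F$ contains
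no synchronizing word, and so has no synchronizing factor. The claim follows from
Proposition~\ref{propDirect}.

Let $\cC$ be a class at $w$. The family $\cP=\{\Pref(S)\mid S\in\cC\}$ is closed at $w$,
and the weight of $\cC$ is $f(w)=0$.

Let now $\cC$ be a rigid class at $u$, with the notation of Section~\ref{secRigid}.
By Proposition~\ref{propRigid}(i), the family $\cP'$ is closed at $\eps$, and $\cQ'$ has
the symmetric property. Applying the claim and then its symmetric version, we get
$\sum_{S\in\cF'}\alpha_SS=0$. Let $\hat S\in\cF$ be the preimage of $S\in\cF'$. By
Proposition~\ref{propRigid}(ii), we have $\sum_{S\in\cF'}\alpha_S\hat S=0$. The value
of this sum at $u$ is the weight of $\cC^-$.
\end{proof}

\section{Positive characteristic}\label{secMod}

In this section, we decompose series with coefficients in a finite group into
series fixed by anchors. The construction is used again in
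Section~\ref{secInteger}.

\subsection{Markers}\label{secMarkers}

A type is \emph{periodic} if it has the form $\Fact(z^*)$ for some word $z$, possibly
empty. Let $F$ be a nonperiodic type and let $\varphi$ be a morphism recognizing $F$.
A \emph{system of markers} is a family $m_1,\ldots,m_k$ of distinct $\varphi$-pivots
of the same length $\ell\ge1$.

\begin{proposition}\label{propExistence}
An anchor of $F$ which is closed under product contains two distinct words of the
same length. For any $\varphi$-pivots $x_1,\ldots,x_k$, not necessarily distinct,
there are systems of markers of arbitrarily large length such that
$\varphi(m_i)=\varphi(x_i)$ for all $i$.
\end{proposition}

\begin{proof}
Words which commute pairwise are powers of a single word. Since $F$ is
nonperiodic, the anchor contains words $u,v$ with $uv\ne vu$, which proves the first
assertion. It applies to the set of words with image $\varphi(x_i)$. This set thus
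contains two words of some length $\ell_i$, and at least $2^r$ words of length
$r\ell_i$ for each $r\ge1$. We take for $\ell$ a large common multiple of the $\ell_i$.
\end{proof}

Fix a system of markers, a finite abelian group $G$ and an integer $N\ge1$ with
$NG=0$. Let $H$ be the set of words of length divisible by $2\ell$, and set
\begin{gather*}
P_i=H\cap A^*m_i,\qquad Q_i=H\cap m_iA^*,\\
X_i=\{x\in H\cap m_i^2A^*m_i^2\mid\varphi(x)=\varphi(m_i)\},\qquad
U_i=\{x^{N^2}\mid x\in X_i\}.
\end{gather*}
By Proposition~\ref{propPivot}, the set $U_i$ is an anchor. All its words have image
$\varphi(m_i)$. Below, $\delta$ is the Kronecker symbol.

\begin{proposition}\label{propMarkers}
Let $g:A^*\to G$ be recognized by $\varphi$ and let $1\le a,b,i,j\le k$. The series
$(\delta_{ai}+P_a)g$ is fixed on the left by $U_i$. The series
\[
(\delta_{ai}+P_a)\,g\,(\delta_{bj}+Q_b)
\]
is fixed on the left by $U_i$ and on the right by $U_j$.
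\end{proposition}

\begin{proof}
By linearity and symmetry, it suffices to show that $t=(\delta_{ai}+P_a)h$ is fixed on
the left by $U_i$ for $h=g$ and for $h=gQ_b$. Set $m=m_i$ and let $x\in X_i$. We first
prove that
\begin{equation}\label{eqPeriod}
h(vx^Nw)=h(vw)\qquad\text{for all }v\in A^*m^2,\ w\in A^*.
\end{equation}
For $h=g$, this follows from $\varphi(vx)=\varphi(v)$.

Let $h=gQ_b$. Write $v=v'm$ and $x=x'm$, and set $\hat x=mx'$, so that
$vx^nw=v'\hat x^nmw$. The words $v'$ and $x'$ end with $m$. Hence
$\varphi(x')=\varphi(m)$ and $\varphi(v'\hat x)=\varphi(v')$. Let $z\in mA^*$. We sort
the factorizations $v'\hat xz=sq$ according to the length of $s$.

Those with $|s|<|v'|$ correspond to the factorizations of $v'z$ with the same first
factor. The second factors have the same first $\ell$ letters, since $\hat x$ and $z$
begin with $m$, and they have the same length modulo $2\ell$. Those with
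$|s|\ge|v'\hat x|$ correspond to the other factorizations of $v'z$. This time the
second factors are equal and the first factors have the same image by $\varphi$. In
both cases, the contributions to $h(v'\hat xz)$ and to $h(v'z)$ agree. Therefore
\[
h(v'\hat xz)-h(v'z)=\sum_{\hat x=pp',\ p'\ne\eps,\ p'z\in Q_b}g(v'p).
\]
Since $z$ begins with $m$, the right-hand side depends on $z$ only through $|z|$
modulo $2\ell$. It thus takes the same value $c$ at all the words $z=\hat x^nmw$.
Summing over $0\le n<N$ gives $h(vx^Nw)-h(vw)=Nc=0$, which proves~\eqref{eqPeriod}.

We now compute $t(xw)$. The prefixes of $xw$ which are in $P_a$ and are longer than
$x$ are the words $xp$, where $p\in P_a$ is a prefix of $w$. Moreover, $x\in P_a$ if and
only if $a=i$. Hence
\[
t(xw)-t(w)=\delta_{ai}h(xw)+\sum_{x=pv,\ p\in P_a,\ v\ne\eps}h(vw)=\sum_{v\in V}h(vw),
\]
where $V$ is a set of suffixes of $x$ which does not depend on $w$. The lengths of
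the words of $V$ are positive multiples of $2\ell$, so that $V\subset A^*m^2$. We obtain
\[
t(x^{N^2}w)-t(w)=\sum_{v\in V}\ \sum_{0\le n<N^2}h(vx^nw).
\]
By~\eqref{eqPeriod}, the sequence $n\mapsto h(vx^nw)$, for $n\ge0$, has period $N$. Each
inner sum is thus in $NG=0$.
\end{proof}

\subsection{Sums of three stable series}

\begin{theorem}\label{thMod}
Let $\Card(A)\ge2$. Every recognizable series with coefficients in a finite abelian
group is the sum of three stable series of type $A^*$. In particular, for every
$n\ge1$, every recognizable set is congruent modulo $n$ to a $\Z$-linear combination
of dense birecurrent sets.
\end{theorem}

\begin{proof}
The type $A^*$ is nonperiodic and is an anchor of itself. Choose a morphism
recognizing the given series $g$, and a system of three markers. Set
\[
\pi_1=-P_1,\qquad \pi_2=-P_2,\qquad \pi_3=1+P_1+P_2,
\]
and define $\pi'_1,\pi'_2,\pi'_3$ in the same way from $Q_1,Q_2$. For $i\ne a$, the series
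$\pi_a$ is a $\Z$-linear combination of $\delta_{1i}+P_1$ and $\delta_{2i}+P_2$. By
Proposition~\ref{propMarkers}, the series $\pi_ag\pi'_b$ is fixed on both sides by $U_i$
whenever $i\notin\{a,b\}$. Choose such an index $i$ for each pair $(a,b)$. Grouping the
nine terms of $g=\sum_{a,b}\pi_ag\pi'_b$ according to this index gives three stable
series.
\end{proof}

\begin{corollary}\label{corThree}
Let $\Card(A)\ge2$. Every recognizable set is the symmetric difference of at most
three dense birecurrent sets. For a letter $a$, the set $\{a\}$ is not the symmetric
difference of fewer than three birecurrent sets.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thMod} for the group $\Z/2\Z$. Suppose that $\{a\}$
is the symmetric difference of $S_1$ and $S_2$, each of them birecurrent or empty. Then
$S_1-S_2=\pm a$, so that $\{a\}$ is completely reducible. But $V_a$ has the basis
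$a,\eps$, and its submodule $\Q\eps$ has no invariant complement, since
$a^{-1}(a+c\eps)=\eps$ for all $c\in\Q$.
\end{proof}

\section{Integer coefficients}\label{secInteger}

We turn to the sufficiency part of Theorem~\ref{thMain}. For $c\in\Q/\Z$, we denote by
$\lift c$ its representative in $[0,1[$. For a series $g$ with coefficients in $\Q/\Z$,
we denote by $\lift g$ the series $w\mapsto\lift{g(w)}$. If $g$ is stable, so is $\lift g$.

\subsection{Recurrent sets}\label{secRecurrent}

We begin with the series which are already fixed by an anchor on one side.

\begin{proposition}\label{propRounding}
Let $F$ be a nonperiodic type. If $f\in C_F$ takes integer values and is fixed on the
left or on the right by an anchor of $F$, then $f\in B_F$.
\end{proposition}

\begin{proof}
By symmetry, we may assume that $f$ is fixed on the right by an anchor $V$. Write
$f=f_1+\cdots+f_k$ with $f_i=\alpha_iS_i$, where $S_i$ is birecurrent of type $F$. Let $N$
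be a common denominator of the $\alpha_i$ and let $G=\frac1N\Z/\Z$. Let $\varphi$
recognize $F$ and the sets $S_i$. By Propositions~\ref{propPivot}
and~\ref{propExistence}, there is a system of markers such that $m_i$, and hence $U_i$,
fixes $S_i$ on the left.

For $1\le i\le k+1$, let $g_i$ be the reduction of $f_1+\cdots+f_{i-1}$ modulo $\Z$, and set
\[
t_i=g_i+\sum_{a=1}^kP_ag_a .
\]
Since $f$ takes integer values, we have $t_{k+1}=t_1$. For $i\le k$, the series
$t_i=\sum_a(\delta_{ai}+P_a)g_a$ is fixed on the left by $U_i$, by
Proposition~\ref{propMarkers}. Since $t_{i+1}\equiv t_i+f_i$ modulo $\Z$, we may set
\[
h_i=f_i+\lift{t_i}-\lift{t_{i+1}}=\lfloor f_i+\lift{t_i}\rfloor\qquad(1\le i\le k).
\]
The first expression shows that $f=h_1+\cdots+h_k$. The second shows that $h_i$ is
recognizable, takes integer values, vanishes outside $S_i$, and is fixed on the left
by $U_i$.

Let $\psi$ recognize $F$ and the series $h_i$, and let $y\in V$ be a $\psi$-pivot. The series
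$h_iy^{-1}$ is still fixed on the left by $U_i$, and it is fixed on the right by all the
words with image $\psi(y)$. It is therefore stable, with integer values. Thus
$f=fy^{-1}=\sum_ih_iy^{-1}$ belongs to $B_F$.
\end{proof}

Periodic types are handled directly. The only recurrent set of type $\{\eps\}$ is
$\{\eps\}$. Any other periodic type is $F=\Fact(z^*)$ with $z$ primitive. It is the set of
labels of the paths in a cycle labeled $z$, and a word of $F$ of length at least $|z|$
labels a unique path. Let $S$ be recurrent of type $F$ and let $x$ be a pivot of length
at least $|z|$ fixing $S$ on the left, for a morphism recognizing $F$ and $S$. Since
$x^2\in F$, the word $x$ labels a closed path. It is thus a power of the label $z_p$ of the
cycle read from some vertex $p$, and
\begin{equation}\label{eqCycle}
\Pref(S)=x^{-1}F=\Pref(z_p^*).
\end{equation}

\begin{corollary}\label{corRecurrent}
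Every recurrent completely reducible set is a $\Z$-linear combination of birecurrent
sets.
\end{corollary}

\begin{proof}
If its type is nonperiodic, apply Propositions~\ref{propDirect} and~\ref{propRounding}.
Otherwise, either the set is $\{\eps\}$ or, by~\eqref{eqCycle}, its minimal automaton is a
cycle. In the second case it is the disjoint union of the sets obtained by keeping
one terminal state, and these are birecurrent.
\end{proof}

The corollary disproves the conjecture of~\cite{DPRRR}. For the set considered there,
a solution is small enough to be checked by hand.

\begin{example}\label{exConjecture}
The set $X$ of~\cite[Section 4.3]{DPRRR} is recognized by the automaton on the left
below, with $1$ as initial and terminal state.
\[
\begin{array}{c|ccc}
 &1&2&3\\\hline
a&1&1&-\\
b&-&2&2\\
c&3&-&3
\end{array}
\qquad\qquad
\begin{array}{c|cccccc}
 &1&2&3&1'&2'&3'\\\hline
a&1&1&-&1'&1'&-\\
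b&-&2'&2'&-&2&2\\
c&3'&-&3&3&-&3'
\end{array}
\]
The automaton on the right is a strongly connected double cover of the first one.
With initial state $1$ and terminal states $1,1'$, it also recognizes $X$. Taking
nonempty preimages by the letters defines a strongly connected automaton on the six
sets
\[
\{1,2\},\quad\{1',2'\},\quad\{2,3\},\quad\{2',3'\},\quad\{1,3'\},\quad\{1',3\}.
\]
Each of them, used as set of terminal states, therefore gives a birecurrent set. Let
$S_1,S_2,S_3$ be the sets given by $\{1',2'\}$, $\{1,3'\}$ and $\{2',3'\}$. Then
\[
X=S_1+S_2-S_3 .
\]
\end{example}

\subsection{Lifting series to rational combinations}\label{secLifting}

Let $F$ be a nonperiodic type, let $\cS$ be a finite family of birecurrent sets of type
$F$, and let $G=\frac1N\Z/\Z$ for some $N\ge1$. We compute in the group $C_F/B_F$, on which
left and right residuals are well defined and commute. The class of $\sigma\in C_F$ is
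denoted by $[\sigma]$.

By Proposition~\ref{propExistence}, applied to the words fixing it on one side, each
full set of type $F$ has at least two prefixes and two suffixes of every large length.
There is thus an integer $n_0$ such that every birecurrent set of type $F$ has at least
two prefixes and two suffixes of each length $n\ge n_0$. A rigid class of type $F$ is a
class at a word of length less than $n_0$.

Let $\varphi$ be a morphism recognizing $F$, the members of $\cS$, and the sets $\{v\}$,
$vA^*$ and $A^*v$ for $|v|\le n_0$. Let $(e_i)_{i\in I}$ be the list of the images of the
$\varphi$-pivots. Choose a system of markers of length $\ell\ge n_0$ which has, for each
$i\in I$, two markers $m_i$ and $m'_i$ with image $e_i$. Let $P_i,Q_i,U_i^1$ be the sets attached
to $m_i$ in Section~\ref{secMarkers}, and let $U_i^0$ be the anchor attached to $m'_i$. Set
\[
D_{ij}=m_i^{-1}Fm_j^{-1}.
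\]
By Propositions~\ref{propPivot} and~\ref{propHull}, the hull of any birecurrent set of
type $F$ is one of the $D_{ij}$. Observe that $\eps\in D_{jj}$.

Let $g:A^*\to G$ be recognized by $\varphi$, with support in $D_{ij}$. For
$\xi,\eta\in\{0,1\}$, set
\[
g^{\xi\eta}=\bigl((\xi+P_i)\,g\,(\eta+Q_j)\bigr)\big|_{D_{ij}} .
\]
The anchor $U_i^\xi$ fixes $D_{ij}$ on the left and $U_j^\eta$ fixes it on the right. By
Proposition~\ref{propMarkers}, they fix $g^{\xi\eta}$ in the same way, and this series is
stable. We define
\[
\sigma_{ij}(g)=\lift{g^{11}}-\lift{g^{01}}-\lift{g^{10}}+\lift{g^{00}},\qquad
\Theta_{ij}(g)=[\sigma_{ij}(g)].
\]
The series $\sigma_{ij}(g)$ belongs to $C_F$ and reduces to $g$ modulo $\Z$. Set also
\[
R_j^\eta(g)=\bigl(g(\eta+Q_j)\bigr)\big|_{Fm_j^{-1}} .
\]
This expression does not involve $i$. We have
\begin{equation}\label{eqColumn}
g^{1\eta}-g^{0\eta}=\bigl(g(\eta+Q_j)\bigr)\big|_{D_{ij}}=R_j^\eta(g).
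\end{equation}
Only the last equality needs a proof. Let $w$ be in the support of $g(\eta+Q_j)$, with
$wm_j\in F$. Then $wm_j=sm_jt$ for some $s\in D_{ij}$ and some word $t$. As $m_ism_j\in F$
and $m_j$ is synchronizing, we get $m_iwm_j\in F$, that is, $w\in D_{ij}$.

\begin{proposition}\label{propTransfer}
Fix $j\in I$. Let $g_1,\ldots,g_r$ be series with coefficients in $G$ recognized by
$\varphi$, the support of $g_k$ being contained in $D_{i_kj}$. Let $u_k$ be words and let
$\nu_k$ be integers. If $\sum_k\nu_k\,u_k^{-1}R_j^\eta(g_k)=0$ for $\eta=0$ and $\eta=1$, then
\[
\sum_k\nu_k\,u_k^{-1}\Theta_{i_kj}(g_k)=0 .
\]
\end{proposition}

\begin{proof}
The series $\rho^\eta=\sum_k\nu_k\,u_k^{-1}\bigl(\lift{g_k^{1\eta}}-\lift{g_k^{0\eta}}\bigr)$
is in $C_F$ and is fixed on the right by $U_j^\eta$. It takes integer values
by~\eqref{eqColumn} and the hypothesis. Hence $\rho^\eta\in B_F$ by
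Proposition~\ref{propRounding}. The sum in the conclusion is $[\rho^1-\rho^0]$.
\end{proof}

In particular, $\Theta_{ij}$ is additive, and $\Theta_{ij}(g)=\Theta_{i'j}(g)$ whenever both
sides are defined. The definition of $\Theta_{ij}$ is left-right symmetric, so that also
$\Theta_{ij}(g)=\Theta_{ij'}(g)$ whenever both sides are defined.

Let $S$ be a birecurrent set of type $F$ with hull $D_{ij}$. For $w\in S$ and $c\in G$, set
\[
\tau(w,S,c)=\Theta_{ij}\bigl(c\,\varphi^{-1}(\varphi(w))\bigr).
\]
This element is additive in $c$. It depends on $S$, $i$ and $j$ only through the class
$\cC$ of $S$ at $w$. Indeed, if $D_{ij}$ and $D_{i'j'}$ contain $w$ and have the same prefixes,
then $D_{ij'}=D_{i'j'}$, so that $\Theta_{ij}$, $\Theta_{ij'}$ and $\Theta_{i'j'}$ agree on the
series considered. The case of equal suffixes is symmetric. We may therefore also
write $\tau(w,\cC,c)$. For $|w|\le n_0$, we simply have $\tau(w,S,c)=\Theta_{ij}(cw)$.

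\begin{proposition}\label{propShift}
Let $S$ be a birecurrent set of type $F$, let $u$ be a word and let $c\in G$.
\begin{enumerate}
\item[\rm(i)] If $u\in S$ and $|u|\le n_0$, then $u^{-1}\tau(u,S,c)=\tau(\eps,u^{-1}S,c)$.
\item[\rm(ii)] If $\eps\in S$ and $S$ has a prefix of length $|u|$ other than $u$, then
$u^{-1}\tau(\eps,S,c)=0$.
\end{enumerate}
The symmetric statements hold for right residuals.
\end{proposition}

\begin{proof}
Let $D_{ij}$ be the hull of $S$.

(i) The sets $u^{-1}S$ and $D_{jj}$ are neighbours at $\eps$. Thus the right-hand side is
$\Theta_{jj}(c\eps)$. For $w\in\{\eps\}\cup Q_j$, the word $wm_j$ begins with $m_j$. Since
$um_j\in F$, we have $uwm_j\in F$ if and only if $wm_j\in F$. Hence
$u^{-1}R_j^\eta(cu)=R_j^\eta(c\eps)$, and Proposition~\ref{propTransfer} applies.

(ii) If $|u|>n_0$, it is enough to treat the prefix of length $n_0$ of $u$, which satisfies
the hypothesis by the choice of $n_0$. Assume then that $|u|\le n_0$, and let $v\ne u$ be a
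prefix of $S$ of length $|u|$. We have $m_iv\in F$. Since $F$ is transitive and $m_i$ is
synchronizing, the set $\{y\in vA^*m_i\mid m_iy\in F\}$ is an anchor. It contains a
$\varphi$-pivot, say with image $e_k$. Then $m_im_k\in F$, and $m_k$ begins with $v$ because
$\varphi$ recognizes $vA^*$. The sets $S$ and $D_{ik}$ are neighbours at $\eps$, whence
$\tau(\eps,S,c)=\Theta_{ik}(c\eps)$. No word of $\{\eps\}\cup Q_k$ begins with $u$. Hence
$u^{-1}R_k^\eta(c\eps)=0$, and Proposition~\ref{propTransfer} applies again.
\end{proof}

For a class $\cC$ of type $F$ at a word $u$ with $1\le|u|\le n_0$, set
\[
\tau^-(u,\cC,c)=u^{-1}\tau(u,\cC,c)u^{-1}.
\]
By Proposition~\ref{propShift}(i), for every $T\in\cC$,
\begin{equation}\label{eqMinus}
\tau^-(u,\cC,c)=u^{-1}\tau(\eps,Tu^{-1},c)=\tau(\eps,u^{-1}T,c)u^{-1}.
\end{equation}
The set $Tu^{-1}$ has the same prefixes as $T$, and $u^{-1}T$ has the same suffixes as $T$.
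By Proposition~\ref{propShift}(ii), it follows that $\tau^-(u,\cC,c)=0$ unless $\cC$ is rigid.

We can now express the class of a multiple of $S$ as a sum over blocks containing $S$.
Let $W$ be a finite set of words containing exactly one representative of each element
of $\varphi(A^*)$.

\begin{proposition}\label{propFormula}
Let $S\in\cS$, let $\alpha\in\frac1N\Z$ and let $c$ be the image of $\alpha$ in $G$. Then
\[
[\alpha S]=\sum_{w\in W\cap S}\tau(w,S,c)+\sum_{(u,\cC)}\tau^-(u,\cC,c),
\]
where the last sum runs over the pairs $(u,\cC)$ such that $\cC$ is a rigid class at $u$ and
$S\in\cC^-$.
\end{proposition}

\begin{proof}
Since $\varphi$ recognizes $S$, we may choose $i,j$ such that $m_i$ fixes $S$ on the left and
$m_j$ fixes $S$ on the right. The hull of $S$ is then $D_{ij}$. Set $\sigma=\sigma_{ij}(cS)$. Let
$\psi$ recognize $F$, $S$ and $\sigma$, and let $x\in U_i^1$ be a $\psi$-pivot. We have
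$\varphi(x)=e_i$, $x^{-1}S=S$ and $|x|\ge n_0$. The series $\alpha S-x^{-1}\sigma$ takes integer
values and is fixed on the left by all the words with image $\psi(x)$. By
Proposition~\ref{propRounding},
\[
[\alpha S]=x^{-1}\Theta_{ij}(cS).
\]

Let $E$ be the set of pairs $(s,u)$ with $x=su$, $s\in S$ and $u\ne\eps$. We claim that
\begin{equation}\label{eqExpand}
x^{-1}R_j^\eta(cS)=R_j^\eta(cS)+\sum_{(s,u)\in E}u^{-1}R_j^\eta(c\eps).
\end{equation}
Indeed, Equation~\eqref{eqLeibniz} gives
\[
x^{-1}\bigl(cS(\eta+Q_j)\bigr)=cS(\eta+Q_j)+\sum_{(s,u)\in E}c\,u^{-1}Q_j .
\]
Restrict this equality to $x^{-1}Fm_j^{-1}=D_{ij}$. The left-hand side becomes
$x^{-1}R_j^\eta(cS)$. The first term on the right becomes $R_j^\eta(cS)$ by~\eqref{eqColumn}.
Let $(s,u)\in E$ and $uw\in Q_j$. Since $sm_j\in F$ and $uw$ begins with $m_j$, we have
$xwm_j\in F$ if and only if $uwm_j\in F$. Thus $c\,u^{-1}Q_j$ becomes $u^{-1}R_j^\eta(c\eps)$,
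which proves~\eqref{eqExpand}.

For $s\in S$, the sets $s^{-1}S$ and $D_{jj}$ are neighbours at $\eps$. Applying
Proposition~\ref{propTransfer} to~\eqref{eqExpand}, we therefore obtain
\begin{equation}\label{eqTerms}
[\alpha S]=\Theta_{ij}(cS)+\sum_{(s,u)\in E}u^{-1}\tau(\eps,s^{-1}S,c).
\end{equation}
By additivity, $\Theta_{ij}(cS)=\sum_{w\in W\cap S}\tau(w,S,c)$. It remains to identify the
last sum in~\eqref{eqTerms}.

Let $(s,u)\in E$. The word $m_j$ is in $s^{-1}S$ and has length at least $n_0$. By
Proposition~\ref{propShift}(ii), the term indexed by $(s,u)$ vanishes unless $|u|<n_0$ and
$m_j=ut$ for some $t$. In that case the set $T=s^{-1}St^{-1}$ contains $u$ and satisfies
$Tu^{-1}=s^{-1}S$. By~\eqref{eqMinus}, the term is $\tau^-(u,\cC,c)$, where $\cC$ is the class of
$T$ at $u$. It vanishes unless $\cC$ is rigid, and then $S\in\cC^-$ by
Proposition~\ref{propRigid}(iii).

Conversely, let $\cC$ be a rigid class at $u$ with $S\in\cC^-$. Then $|u|<n_0$. By
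Proposition~\ref{propRigid}(iii), we have $x=su$, $m_j=ut$ and $s^{-1}St^{-1}\in\cC$. In
particular $sm_j=sut\in S$, whence $s\in S$. Thus $(u,\cC)$ comes from exactly one pair
$(s,u)\in E$.
\end{proof}

\subsection{Proof of the characterization}\label{secEnd}

\begin{proof}[Proof of Theorem~\ref{thMain}]
By Proposition~\ref{propInvariance}, only sufficiency remains to be proved. Let
$f=\sum_{S\in\cS}\alpha_SS$ have integer weights. Since a block consists of sets of a single
type, we may treat the types separately and assume that all members of $\cS$ have the
same type $F$.

Assume first that $F$ is nonperiodic. Let $N$ be a common denominator of the $\alpha_S$, and
use the notation of Section~\ref{secLifting}. Let $\omega(\mathcal B)\in G$ be the weight of
a block $\mathcal B$ modulo $\Z$. We sum the formula of Proposition~\ref{propFormula} over
$S\in\cS$. Since $\tau$ and $\tau^-$ are additive in their last argument, we get
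\[
[f]=\sum_{w\in W}\ \sum_{\cC\text{ class at }w}\tau\bigl(w,\cC,\omega(\cC)\bigr)
+\sum_{u\ne\eps}\ \sum_{\cC\text{ rigid at }u}\tau^-\bigl(u,\cC,\omega(\cC^-)\bigr),
\]
where the classes have type $F$. All the values of $\omega$ are zero. Hence $f\in B_F$.

The case $F=\{\eps\}$ is immediate. Assume finally that $F=\Fact(z^*)$ with $z$ primitive,
and consider the cycle labeled $z$. By~\eqref{eqCycle} and its symmetric version, a
birecurrent set $S$ of type $F$ determines two vertices $p,q$. Its prefixes are the labels
of the paths starting at $p$, and its suffixes are the labels of the paths ending at $q$.
It is fixed on the left by a positive power of $z_p$ and on the right by a positive power
of $z_q$, and its words label paths from $p$ to $q$. Among the sets containing a given word
$w$, each of $p,q$ therefore determines the other. A class at $w$ thus consists of the sets
containing $w$ with a given pair $(p,q)$.

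Let $f_{pq}$ be the sum of the terms $\alpha_SS$ with pair $(p,q)$. Its nonzero values are
weights of classes, and hence integers. It is fixed on the left by a positive power of
$z_p$ and on the right by a positive power of $z_q$, so that it is stable. Thus each $f_{pq}$
is in $B_F$, and so is $f$.
\end{proof}

\section{Denominators}\label{secDenominators}

We conclude with the case of an arbitrary ring and with two examples.

\subsection{Coefficients in an arbitrary ring}

Let $L$ be a completely reducible set. Its weights take finitely many values, since they
are partial sums of the coefficients of one combination. The \emph{denominator} $d(L)$ is
their least common denominator.

\begin{proposition}\label{propDenominator}
For $k\in\Z$, the series $kL$ is a $\Z$-linear combination of birecurrent sets if and only if
$d(L)$ divides $k$. The integer $d(L)$ can be computed from an automaton recognizing $L$.
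\end{proposition}

\begin{proof}
The first assertion follows from Theorem~\ref{thMain}. A rational expression
$L=\sum_{S\in\cS}\alpha_SS$ is found by enumerating the finite families $\cS$ of birecurrent
sets and solving a linear system for each of them. For each type $F$ which occurs, take a
morphism $\varphi$ recognizing $F$ and the members of $\cS$. It gives the synchronizing words
and the list of the full sets of type $F$. The weights of the classes at $w$ are read from
this list and depend only on $\varphi(w)$. If $F$ is periodic, the inverses of rigid classes
may be ignored, since Section~\ref{secEnd} does not use them in that case. Otherwise,
rigid classes occur only at words of length less than $n_0$, and
Proposition~\ref{propRigid}(iii) decides which members of $\cS$ belong to their inverses.
\end{proof}

For a ring $R$ with unit, let $\overline R$ be the quotient of $R$ by the ideal of the
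elements of finite additive order.

\begin{theorem}\label{thRing}
Let $\Card(A)\ge2$, let $L\subset A^*$ be recognizable and let $R$ be a ring with unit.
\begin{enumerate}
\item[\rm(i)] If $R$ has positive characteristic, then $L$ is an $R$-linear combination of
dense birecurrent sets.
\item[\rm(ii)] If $R$ has characteristic zero, then $L$ is an $R$-linear combination of
birecurrent sets if and only if $L$ is completely reducible and $d(L)$ is invertible in
$\overline R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from Theorem~\ref{thMod}. Assume that $R$ has characteristic zero.
Then $\overline R$ embeds in the vector space $\Q\otimes R$, in which $1\ne0$.

Suppose that $L=\sum_Sr_SS$ with $r_S\in R$. For every linear form $\lambda$ on $\Q\otimes R$,
we have $\lambda(1)L=\sum_S\lambda(r_S)S$. Choosing $\lambda(1)=1$ shows that $L$ is completely
reducible. Let $\beta$ be the weight in $L$ of a block $\mathcal B$. By
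Proposition~\ref{propInvariance}, we have $\lambda(1)\beta=\lambda(\sum_{S\in\mathcal B}r_S)$ for
all $\lambda$. Hence $\beta\cdot1\in\overline R$. The weights generate, together with $1$, the
group $\frac1{d(L)}\Z$. Thus $d(L)$ is invertible in $\overline R$.

Conversely, set $d=d(L)$ and suppose that $rd=1+t$ with $r,t\in R$ and $nt=0$ for some
$n\ge1$. The series $dL$ is a $\Z$-linear combination of birecurrent sets. By
Theorem~\ref{thMod}, there is another such combination $b$ with $L\equiv b$ modulo $n$. Then
$tL=tb$, and $L=r(dL)-tb$.
\end{proof}

\subsection{Sets which require denominators}

The first example shows that $\Q$ is the only subring of $\Q$ over which all completely
reducible sets are combinations of birecurrent sets.

\begin{example}\label{exDenominator}
Let $B$ be an alphabet with $n+1$ letters, where $n\ge2$. Let $Y\subset B^*$ be the set of
words without two equal consecutive letters. It is a type, whose full sets are the sets
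$Y_{ab}=a^{-1}Yb^{-1}$ for $a,b\in B$. A nonempty word of $Y$ belongs to $n^2$ of them, and the
empty word to $n(n+1)$ of them. Hence
\begin{equation}\label{eqY}
Y=\frac1{n^2}\sum_{a,b\in B}Y_{ab}-\frac1n\{\eps\},
\end{equation}
and $Y$ is completely reducible. The sets $Y_{ab}$ containing a given word lie in a single
class (for the empty word, this uses $n+1\ge3$). Its weight is $1$ at a nonempty word and
$(n+1)/n$ at $\eps$. No class of type $Y$ is rigid. The birecurrent set $\{\eps\}$ forms a class
by itself, of weight $-1/n$. Thus $d(Y)=n$.

The same value occurs on any alphabet $A$ with at least two letters. Let $h:B^*\to A^*$ be
an injective monoid morphism sending all letters to words of the same length. If $x$ fixes
$S$ on one side, then $h(x)$ fixes $h(S)$ on the same side, so that $h$ preserves birecurrence.
By~\eqref{eqY}, the set $h(Y)$ is completely reducible and the class of $\{\eps\}$ has weight
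$-1/n$ in it. Since $nY$ is a $\Z$-linear combination of birecurrent sets, so is $nh(Y)$.
Therefore $d(h(Y))=n$.
\end{example}

The second example shows that the inverses of rigid classes cannot be omitted from
Theorem~\ref{thMain}.

\begin{example}
Keep $B$, $Y$ and $Y_{ab}$ as above. Let $\#$ be a new letter and let now $h(b)=b\#$ for $b\in B$.
Consider
\[
L=h(Y)\#^{-1}=\{b_1\#b_2\#\cdots\#b_k\mid k\ge1,\ b_1b_2\cdots b_k\in Y\}.
\]
By~\eqref{eqY}, we have $L=n^{-2}\sum_{a,b}L_{ab}$, where the sets $L_{ab}=h(Y_{ab})\#^{-1}$ are
birecurrent of type $F=\Fact(h(Y))$. The prefixes of $L_{ab}$ depend only on $a$, and its
suffixes only on $b$. The $n^2$ sets $L_{ab}$ containing a given word of $L$ thus lie in one class.
Consequently, every class has weight $0$ or $1$.

The full sets of type $F$ containing $\#$ are the sets $a^{-1}Fb^{-1}=\#h(Y_{ab})$ with $a\ne b$.
They lie in one class $\cC$ at $\#$, which is rigid. For all $a,b$, the set $\#h(Y_{ab})$ belongs to
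the family $\cF$ of Section~\ref{secRigid}, and its image in $\cF'$ is $L_{ab}$. By
Proposition~\ref{propRigid}(ii), we have $L_{ab}\in\cC^-$ if and only if $a\ne b$. The weight of
$\cC^-$ is thus $(n+1)/n$, and $L$ is not a $\Z$-linear combination of birecurrent sets.
\end{example}

\end{document}
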